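\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cP{\mathcal{P}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}

\begin{document}

\title{A simpler solution of the Waring problem\\ with the Ramanujan $\tau$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garaev, Garcia and Konyagin showed that every integer $N$ is a sum of
$74000$ values $\tau(n)$ of the Ramanujan function with
$n\ll |N|^{2/11}+1$. We give a short proof which uses neither Hua's
theorem on the Waring--Goldbach problem nor Deligne's estimate. About
primes it requires only the theorems of Chebyshev and Dirichlet and the
Brun--Titchmarsh inequality.
\end{abstract}

\section{Introduction}

The Ramanujan function $\tau(n)$ is the coefficient of $X^n$ in the series
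$$
X\prod_{m=1}^{\infty}(1-X^m)^{24}=X-24X^2+\cdots.
$$
Apart from the values $\tau(1)=1$ and $\tau(2)=-24$, we shall use just
three facts about these integers:
\begin{itemize}
\item $\tau(mn)=\tau(m)\tau(n)$ for coprime $m$ and $n$;
\item $\tau(q)^2-\tau(q^2)=q^{11}$ for every prime $q$;
\item $|\tau(n)|\ll n^6$.
\end{itemize}
The first two are due to Mordell, and the third is Hecke's easy bound for
the coefficients of a cusp form; see~\cite[Chapter VII]{Ser}.
Shparlinski~\cite{Sh} showed that every residue modulo a prime $p$ is a sum
of boundedly many values $\tau(n)$ with $n\le p^4$. Garaev, Garcia and
Konyagin~\cite{GGK} then passed from congruences to equations.

\begin{theorem}
\label{thm:main}
Every integer $N$ can be written as
$$
N=\tau(n_1)+\tau(n_2)+\ldots+\tau(n_{74000})
$$
with positive integers $n_i\ll |N|^{2/11}+1$.
\end{theorem}

Snurnitsyn~\cite{Sn1,Sn2} later showed that $8012$, and then $7940$,
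values of $\tau(n)$ suffice to represent every integer. Garc\'{\i}a and
Nicolae~\cite{GN} extended the method of~\cite{GGK} to newforms with
integer coefficients.

That method expresses $q^{11}$, for most primes $q$, through values of
$\tau(n)$, and then appeals to Hua's asymptotic formula~\cite{Hua} for
sums of eleventh powers of primes. It therefore rests on Vinogradov's
estimates for exponential sums over primes, on mean values of Weyl sums
and on the Siegel--Walfisz theorem. The proof in~\cite{GGK} also uses
Deligne's estimate, congruences for $\tau(n)$ modulo $691$ and $2^8$, and
two vanishing sums of values of $\tau(n)$ found by a numerical search.

Here we prove Theorem~\ref{thm:main} without any of these. The point is
that there is no need to restrict ourselves to sums of the numbers
$q^{11}$. Multiplicativity also makes products available, so our
exponential sums are bilinear and can be bounded by the large sieve.
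Differences are available too, so the generating function can be made
nonnegative, and no asymptotic formula is required. The argument uses
$25\times(2688+120)+1=70201$ summands, a number we have not tried to
minimize. The remaining $3799$ summands are equal to $\tau(1)$.

Several ingredients are borrowed. Lemma~\ref{lem:power} is a variant of
the key step of~\cite{GGK}, with a shorter proof. The same paper uses
$\tau(qq')-\tau(q^2)$ in congruences, and observes that $\tau(q)$ and
$\tau(q^2)$ cannot both take few values. The diminishing ranges of
Lemma~\ref{lem:ranges} go back to Hardy and Littlewood, and their
combination with a bilinear sum to Vinogradov's work on Waring's problem;
see~\cite[Chapters 5 and 6]{Va}. We use nonnegativity as in Bogolyubov's
lemma, see~\cite[Chapter 4]{TV}. The passage to multiples of a factorial
is familiar from proofs of the Furstenberg--S\'ark\"ozy theorem.

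\bigskip

The letters $p,q,q',q_1,q_2,\ldots$ stand for primes, and all implied
constants are absolute. We write $e(\alpha)=e^{2\pi i\alpha}$, and
$\|\alpha\|$ is the distance from $\alpha$ to the nearest integer. The
number of distinct prime factors of $k$ is $\omega(k)$.

\section{Preliminary statements}

By Chebyshev's estimate, for large $X$ the interval $(X,2X]$ contains
$\gg X/\log X$ primes. In the opposite direction we have the
Brun--Titchmarsh inequality. We quote it from~\cite{MV}, although any
constant in place of $2$ would do.

\begin{lemma}
\label{lem:BT}
Let $x>0$, $h>k\ge1$ and $\gcd(a,k)=1$. The number of primes
$q\equiv a\pmod k$ in $(x,x+h]$ is at most
$2h/(\varphi(k)\log(h/k))$.
\end{lemma}

We also need the large sieve, and recall Gallagher's proof~\cite{Ga}.

\begin{lemma}
\label{lem:LS}
Let $L\ge2$ and $S(\alpha)=\sum_{|n|\le AL}c_ne(n\alpha)$. Suppose that,
modulo $1$, every closed interval of length $1/L$ contains at most $B$
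terms of the sequence $\theta_1,\ldots,\theta_R$. Then
$$
\sum_{r=1}^R|S(\theta_r)|^2\le(1+4\pi A)BL\sum_n|c_n|^2.
$$
\end{lemma}

\begin{proof}
By the fundamental theorem of calculus, $|S(\theta_r)|^2$ is at most the
integral of $L|S|^2+2|SS'|$ over $[\theta_r,\theta_r+1/L]$. These
intervals cover each point modulo $1$ at most $B$ times. Sum over $r$ and
apply the Cauchy--Schwarz inequality and Parseval's identity.
\end{proof}

By a {\it $\tau$-difference} we mean an expression $\tau(m)-\tau(n)$ whose
{\it arguments} $m$ and $n$ are odd. Since $\tau(2)=-24$, it is a sum of
exactly $25$ values of the Ramanujan function:
\begin{equation}
\label{eqn:25}
\tau(m)-\tau(n)=\tau(m)+\tau(2n)+23\tau(n).
\end{equation}

\begin{lemma}
\label{lem:power}
For every large $X$ there is a set $\cA(X)\subset\{q^{11}:X<q\le2X\}$ with
$|\cA(X)|\gg X/\log X$, each element of which is a sum of seven
$\tau$-differences. Their arguments are products of two primes, possibly
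equal, from $(X,2X]$.
\end{lemma}

\begin{proof}
Call $q\in(X,2X]$ good if
$$
\tau(q)=\sum_{i=1}^7\tau(q_i)-\sum_{i=8}^{13}\tau(q_i)
$$
for some primes $q_i\in(X,2X]$ other than $q$, and bad otherwise. The sums
of $\tau$ over different seven-element sets of bad primes are different,
since otherwise a prime belonging to just one of the two sets would be
good. These sums are $O(X^6)$, so there are only $O(X^{6/7})$ bad primes.
For a good prime,
$$
q^{11}=\tau(q)^2-\tau(q^2)
=\sum_{i=1}^7\tau(qq_i)-\sum_{i=8}^{13}\tau(qq_i)-\tau(q^2),
$$
as required.
\end{proof}

\begin{lemma}
\label{lem:ranges}
For large $T$ put $X_1=T^{1/11}$, $X_{j+1}=\frac12X_j^{10/11}$ and
$$
\cD(T)=\cA(X_1)+\ldots+\cA(X_{75}).
$$
Then the elements of $\cD(T)$ are $O(T)$, and $|\cD(T)|\gg T^{1-1/1200}$.
\end{lemma}

\begin{proof}
The first assertion is clear. Distinct elements of $\cA(X_j)$ differ by
more than $11X_j^{10}$, while the summands after the $j$th add up to at
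most $X_j^{10}+X_{j+1}^{10}+\ldots\le2X_j^{10}$. Hence all the sums are
distinct, and
$$
|\cD(T)|\gg\prod_{j=1}^{75}\frac{X_j}{\log X_j}
\gg\frac{T^{1-(10/11)^{75}}}{(\log T)^{75}}.
$$
Finally, $(11/10)^{75}>1200$.
\end{proof}

\begin{lemma}
\label{lem:residue}
For any positive integer $W$, every even integer $r$ is congruent modulo
$W$ to a sum of $120$ $\tau$-differences.
\end{lemma}

\begin{proof}
Let $\gcd(x,W)=1$. By Dirichlet's theorem there are infinitely many odd
primes congruent to $x$ modulo $W$. Two of them, $q\ne q'$, satisfy
$\tau(q)\equiv\tau(q')\pmod W$, and then
$\tau(qq')-\tau(q^2)\equiv x^{11}\pmod W$. So it suffices to solve
$$
x_1^{11}+\ldots+x_{120}^{11}\equiv r\pmod W
$$
in units $x_i$, and for this we may assume that $W$ is a power of a prime
$p$.

If $p=2$, every odd residue is an eleventh power. If $p=11$, solve the
congruence modulo $121$ with $x_i=\pm1$ and then adjust $x_1$; every
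integer congruent to $\pm1$ modulo $121$ is an eleventh power modulo $W$.
For other $p$, the number $h$ of nonzero eleventh powers modulo $p$ is at
least $\max\{2,(p-1)/11\}$. By the Cauchy--Davenport theorem, sums of
$120$ of them occupy at least $\min\{p,120(h-1)+1\}=p$ classes. A solution
modulo $p$ lifts by Hensel's lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $y$ be a large real parameter. Put
$$
U=y^{143},\qquad Z=U^2=y^{286},\qquad T=Z/y^{12}=y^{274},
$$
$$
\cU=\cA(y^{13}),\qquad \cV=\cA(2y^{13}),\qquad
\cB=\{\tau(q),\tau(q^2):\ y<q\le2y\}.
$$
The elements of $\cU$ and $\cV$ are at most $4^{11}U$. The pair
$(\tau(q),\tau(q^2))$ determines $q^{11}$, so $|\cB|^2\gg y/\log y$. By
Hecke's bound, $|b|\le Y/4$ for all $b\in\cB$, where $Y=Cy^{12}$ with a
suitable constant $C\ge4$.

Consider the numbers
\begin{equation}
\label{eqn:xi}
\xi=(d-d')+b(t-t')+\sum_{i=1}^3v_i(u_i-u_i'),
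\end{equation}
where
$$
d,d'\in\cD(Z),\quad b\in\cB,\quad t,t'\in\cD(T),\quad
v_i\in\cV,\quad u_i,u_i'\in\cU.
$$
They satisfy $|\xi|\le C_1Z$ for some constant $C_1\ge1$.

Expand each eleventh power in~\eqref{eqn:xi} by Lemma~\ref{lem:power}. In
every resulting product of two values of $\tau$ the arguments are coprime.
Indeed, the primes used for $\cU$ and $\cV$ lie in disjoint intervals.
Those used for $\cB$ have order of magnitude $y$, and those used for
$\cD(T)$ have order of magnitude $y^{\lambda_j}$, where
$\lambda_j=274\cdot10^{j-1}/11^j\ne1$ and $1\le j\le75$. By
multiplicativity, each $\xi$ is therefore a sum of exactly
$$
4\cdot75\cdot7+3\cdot14^2=2688
$$
$\tau$-differences, with arguments
$$
\ll Z^{2/11}+y^2T^{2/11}+y^{52}\ll Z^{2/11}.
$$

We claim that there is a constant $K$ such that, for all large $y$, every
integer $M$ with
\begin{equation}
\label{eqn:M}
M\equiv0\pmod{K!},\qquad |M|\le\frac{Z}{6K}
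\end{equation}
has the form~\eqref{eqn:xi}. For the moment let $K$ be any integer with
$2\le K\le Y$. The implied constants below do not depend on it.

For a finite set $\cX$ of integers write
$S_{\cX}(\alpha)=|\cX|^{-1}\sum_{x\in\cX}e(\alpha x)$, and put
$$
f(\alpha)=\frac1{|\cB|}\sum_{b\in\cB}|S_{\cD(T)}(\alpha b)|^2,\qquad
g(\alpha)=\frac1{|\cV|}\sum_{v\in\cV}|S_{\cU}(\alpha v)|^2.
$$
The mean of $e(\alpha\xi)$ over all choices of the variables
in~\eqref{eqn:xi} is
$$
F(\alpha)=|S_{\cD(Z)}(\alpha)|^2f(\alpha)g(\alpha)^3,
$$
and each factor here lies between $0$ and $1$. The proportion of choices
with $\xi=M$ equals
$$
J=\int_{-1/2}^{1/2}F(\alpha)\cos(2\pi\alpha M)\,d\alpha.
$$
We divide this integral into three parts according to the size of
$$
H=H(\alpha)=\min_{k=1,2,\ldots}\bigl(k+Z\|k\alpha\|\bigr).
$$

\bigskip

{\it The range $H\le K$.} Here $\|k\alpha\|\le K/Z$ for some $k\le K$.
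By~\eqref{eqn:M}, $k$ divides $M$ and $\|\alpha M\|\le1/6$, so
$\cos(2\pi\alpha M)\ge1/2$. This range contains the interval
$|\alpha|\le1/(6C_1Z)$, on which $\cos(2\pi\alpha\xi)\ge1/2$ for all $\xi$
and hence $F(\alpha)\ge1/2$. Since $F$ is nonnegative,
\begin{equation}
\label{eqn:small}
\int_{H\le K}F(\alpha)\cos(2\pi\alpha M)\,d\alpha\ge\frac1{12C_1Z}.
\end{equation}

\bigskip

{\it The range $H>Y$.} For distinct $b,b'\in\cB$ we have $|b-b'|\le Y/2$,
and so
$$
\|\alpha(b-b')\|>\frac{Y}{2Z}\ge\frac2T.
$$
Lemma~\ref{lem:LS}, with $L=T$ and $B=1$, gives
$f(\alpha)\ll T/(|\cB||\cD(T)|)$. By Parseval's identity and
Lemma~\ref{lem:ranges},
\begin{equation}
\label{eqn:large}
\int_{H>Y}F(\alpha)\,d\alpha\ll\frac{T}{|\cB||\cD(T)||\cD(Z)|}
\ll\frac{(TZ)^{1/1200}}{|\cB|Z}\ll\frac{(\log y)^{1/2}}{y^{1/30}Z}.
\end{equation}

\bigskip

{\it The range $K<H\le Y$.} We show that $g(\alpha)\ll H^{-3/4}$. Let $k$
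attain the minimum defining $H$, and write $\alpha=a/k+\beta$ with $a$ an
integer and $k|\beta|=\|k\alpha\|$. Then $H=k+kZ|\beta|$, and
$\gcd(a,k)=1$ by minimality.

Call the intersection of a residue class modulo $k$ with an interval of
length $O(kU/H)$ a {\it cell}. If $q^{11}\in\cU\cup\cV$ lies in a given
cell, then $q$ is confined to an interval of length $O(ky^{13}/H)$. Being
a prime larger than $k$, it is also confined to at most $11^{\omega(k)}$
reduced classes modulo $k$. Since $y^{13}/H\gg y$, Lemma~\ref{lem:BT}
shows that the number of such $q$ is
$$
\ll11^{\omega(k)}\frac{k}{\varphi(k)}\cdot\frac{y^{13}}{H\log y}
\ll H^{-7/8}\frac{y^{13}}{\log y};
$$
here we used $11^{\omega(k)}k/\varphi(k)\le22^{\omega(k)}\ll k^{1/8}\le
H^{1/8}$. Thus a cell contains a proportion $O(H^{-7/8})$ of each of the
sets $\cU$ and $\cV$.

Suppose that $v,v'\in\cV$ and that $m=v-v'$ satisfies
$\|\alpha m\|\le1/U$. We have $|\beta m|\ll H/U$, whence
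$\|am/k\|\ll H/U$. As $kH\le Y^2=o(U)$, this forces $k\mid m$. Then
$|\beta m|=\|\alpha m\|\le1/U$, and
$$
H|m|=k|m|+kZ|\beta m|\ll kU.
$$
So the $v\in\cV$ for which $\alpha v$ lies modulo $1$ in a given interval
of length $1/U$ all belong to one cell. Hence Lemma~\ref{lem:LS} applies
to the points $\alpha v$ with $L=U$ and $B\ll H^{-7/8}|\cV|$.

Before applying it, we smooth the set $\cU$ along the progression
$$
\cP=\{jk:\ 0\le j\le cU/H\},\qquad c=4^{-11}/6.
$$
For $jk\in\cP$ and $v\in\cV$ we have $\|\alpha vjk\|\le vjH/Z\le1/6$, so
$|S_{\cP}(\alpha v)|\ge1/2$. The trigonometric polynomial $S_{\cU}S_{\cP}$
has degree $O(U)$, and its coefficients $c_n$ are nonnegative with sum
$1$. Since $n-\cP$ lies in a cell,
$$
c_n=\frac{|\cU\cap(n-\cP)|}{|\cU||\cP|}\ll\frac{H^{1/8}}{U},
$$
and consequently $\sum c_n^2\ll H^{1/8}/U$. Lemma~\ref{lem:LS} now yields
$$
g(\alpha)\le\frac4{|\cV|}\sum_{v\in\cV}
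|S_{\cU}(\alpha v)S_{\cP}(\alpha v)|^2
\ll H^{-7/8}\cdot U\cdot\frac{H^{1/8}}U=H^{-3/4}.
$$
The set where $H\le h$ is covered by the sets $\|k\alpha\|\le h/Z$ with
$k\le h$, so its measure is at most $2h^2/Z$. Using $F\le g^3$ and summing
over dyadic ranges, we obtain
\begin{equation}
\label{eqn:middle}
\int_{K<H\le Y}F(\alpha)\,d\alpha
\ll\sum_{j\ge0}(2^jK)^{-9/4}\frac{(2^jK)^2}{Z}\ll\frac1{K^{1/4}Z}.
\end{equation}

\bigskip

Together, \eqref{eqn:small}, \eqref{eqn:large} and~\eqref{eqn:middle} give
$$
ZJ\ge\frac1{12C_1}-O\bigl(K^{-1/4}\bigr)
-O\bigl(y^{-1/30}(\log y)^{1/2}\bigr).
$$
Fix a sufficiently large constant $K$. Then $J>0$ for all large $y$ and
all $M$ satisfying~\eqref{eqn:M}, which proves the claim.

For each even residue class modulo $K!$ fix a sum of $120$
$\tau$-differences lying in it, as Lemma~\ref{lem:residue} allows. There
are finitely many classes, so these sums and their arguments are $O(1)$.

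Now let $N$ be any integer. Choose $n_0\in\{1,2\}$ so that
$N-3799-\tau(n_0)$ is even, and let $\rho$ be the fixed sum congruent to
this number modulo $K!$. Then
$$
N=3799\,\tau(1)+\tau(n_0)+\rho+M,
$$
where $K!$ divides $M$ and $|M|\le|N|+O(1)$. Take $Z=C_2(|N|+1)$, with a
constant $C_2$ so large that the claim holds for $y=Z^{1/286}$ and
that~\eqref{eqn:M} is satisfied. Then $\rho+M$ is a sum of $120+2688=2808$
$\tau$-differences with arguments $\ll Z^{2/11}$. By~\eqref{eqn:25}, $N$
is a sum of exactly
$$
3799+1+25\times2808=74000
$$
values $\tau(n)$ with $n\ll|N|^{2/11}+1$. This completes the proof.

\begin{thebibliography}{99}

\bibitem{Ga} P. X. Gallagher, {\it The large sieve,} Mathematika,
{\bf 14} (1967), 14--20.

\bibitem{GGK} M. Z. Garaev, V. C. Garcia and S. V. Konyagin, {\it Waring's
problem with the Ramanujan $\tau$-function,} Izv. Math., {\bf 72} (2008),
no. 1, 35--46; arXiv:math/0607169.

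\bibitem{GN} V. C. Garc\'{\i}a and F. Nicolae, {\it Additive bases with
coefficients of newforms,} arXiv:1703.08473 (2017).

\bibitem{Hua} L. K. Hua, `Additive theory of prime numbers', Translations
of Mathematical Monographs, {\bf 13}, AMS, Providence, 1965.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, {\it The large sieve,}
Mathematika, {\bf 20} (1973), 119--134.

\bibitem{Ser} J.-P. Serre, `A course in arithmetic', Springer-Verlag, New
York, 1973.

\bibitem{Sh} I. E. Shparlinski, {\it On the value set of the Ramanujan
function,} Arch. Math., {\bf 85} (2005), 508--513.

\bibitem{Sn1} P. V. Snurnitsyn, {\it On the basic properties of the
Ramanujan $\tau$-function,} Math. Notes, {\bf 90} (2011), no. 5, 723--729.

\bibitem{Sn2} P. V. Snurnitsyn, {\it Representation of integer numbers by
values of the Ramanujan function,} Vestnik Moskov. Univ. Ser. 1. Mat.
Mekh., 2011, no. 6, 49--52.

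\bibitem{TV} T. Tao and V. H. Vu, `Additive combinatorics', Cambridge
University Press, Cambridge, 2006.

\bibitem{Va} R. C. Vaughan, `The Hardy--Littlewood method', 2nd ed.,
Cambridge University Press, Cambridge, 1997.

\end{thebibliography}

\end{document}
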